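\documentclass[11pt]{amsart}

\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Random closed geodesics by exchanging subwords]{The central limit theorem for random closed geodesics: a proof by exchanging subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Gekhtman--Taylor--Tiozzo that the lengths of closed geodesics on a compact orientable hyperbolic surface, sampled by word length, are asymptotically Gaussian. The proof uses neither thermodynamic formalism nor a Markov coding.
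\end{abstract}

\maketitle

\section{Introduction}

Consider a compact orientable hyperbolic surface $\Sigma$, either closed or with geodesic boundary, and set $G=\pi_1(\Sigma)$. Fix a standard generating set $S$. This is any free basis if $\partial\Sigma\neq\emptyset$, and it is the set of generators in the presentation $\langle a_1,b_1,\dots,a_g,b_g : \prod_i[a_i,b_i]\rangle$ if $\Sigma$ is closed of genus $g\ge2$.

A conjugacy class $\gamma$ of $G$ has two lengths: the least number $\Vert\gamma\Vert$ of letters in a word representing it, and the hyperbolic length $\tau(\gamma)$ of its closed geodesic. Write $\mu_n$ for the uniform probability measure on $\cF_n=\{\gamma:\Vert\gamma\Vert=n\}$. This note gives a new proof of the following result.

\begin{theorem}[Gekhtman--Taylor--Tiozzo \cite{GTT}]\label{T:main}
There are $L>0$ and $\sigma>0$ such that, for all real $a<b$,
$$\lim_{n\to\infty}\mu_n\left(\gamma\ :\ \frac{\tau(\gamma)-nL}{\sigma\sqrt n}\in[a,b]\right)=\frac1{\sqrt{2\pi}}\int_a^b e^{-x^2/2}\,dx.$$
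\end{theorem}

The case of a pair of pants was conjectured by Chas--Li--Maskit \cite{CLM}. The proof in \cite{GTT} relies on Series' Markov coding of conjugacy classes, a H\"older estimate for displacement, the central limit theorem for Gibbs measures, a decay estimate for Gromov products, and non-arithmeticity of the length spectrum. Cantrell--Pollicott \cite{CP} later used the coding and transfer operators to obtain a Berry--Esseen error term, which we do not pursue. Related theorems without a H\"older hypothesis are known for spheres in the Cayley graph \cite{GTT2} and for quasimorphisms \cite{CR}; these also start from a Markov coding.

Our proof uses none of the five inputs just listed. Write random cyclic words $u$ and $v$, of lengths $m$ and $n$, beneath a random cyclic word of length $m+n$. The two rows can be cut at common places close to the ends of $u$ and of $v$. Exchanging the pieces between the cuts is a bijection, so the top word is still uniformly distributed, but now it almost equals $uv$. Thus hyperbolic length is additive in distribution up to a bounded error, and this forces a Gaussian limit. A second exchange shows that $\sigma>0$. Apart from plane hyperbolic geometry, we quote only the stability of quasigeodesics, the central limit theorem for i.i.d.\ variables, and the basic properties of the Wasserstein distance.

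\smallskip
Several of the ideas have earlier sources. Lemma~\ref{L:clt} and its dyadic proof adapt a theorem of Mathieu--Sisto \cite[Theorem 4.2]{MS} from functions of a random walk to sequences of laws; for the Wasserstein distance in central limit theorems, see \cite{BF,JS}. The exchange is a two-sided form of Doeblin's coupling, as in van den Berg \cite{vdB}. The study of shortest words through the lines of a tiling goes back to Bowen--Series \cite{BoS} and Birman--Series \cite{BiS}. In the language of symbolic dynamics, items (1) and (2) of Proposition~\ref{P:blocks} provide a synchronizing word and a specification property, and our blocks play the part of the loop semigroup of \cite{GTT2}. Proper powers are discarded as in \cite{CL,GTT}, and the trace computation in Proposition~\ref{P:var} is of a kind familiar from non-arithmeticity arguments (compare \cite{Da}).

\section{Preliminaries}

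\subsection*{Words and lengths}

Order the alphabet $A=S\cup S^{-1}$, and let $|w|$ be the number of letters of a word $w$. We use the same symbol for a word and the element it represents. A word is \emph{geodesic} if no shorter word represents the same element. The lexicographically first geodesic word for $h\in G$ is denoted $\nf(h)$, and such words are called \emph{normal}. Subwords of normal words are normal.

A word is \emph{cyclically normal} if all its positive powers are normal. Let $\cC_n$ be the set of cyclically normal words of length $n$. It is invariant under rotation, that is, cyclic permutation of the letters. Each $w\in\cC_n$ represents a class $[w]\in\cF_n$, since any word $v$ conjugate to $w$ satisfies $kn\le k|v|+O(1)$ as $k\to\infty$. Killing all generators but two ($a_1$ and $a_2$ in the closed case) maps $G$ onto the free group on those two. Hence all positive words in these two letters are normal, and
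\begin{equation}\label{E:growth}
\#\cC_n\ge2^n.
\end{equation}

The metric on $\Sigma$ makes $G$ a discrete, convex cocompact subgroup of $\mathrm{PSL}_2(\R)$. Fix $z\in\mathbb H^2$ and put $D(h)=d(z,hz)$, so that $\tau(h)=\lim_k D(h^k)/k$. The orbit map is a quasi-isometric embedding. By stability of quasigeodesics \cite[III.H.1.7]{BH}, there is a constant $K$ such that
\begin{equation}\label{E:add}
D(u)\le K|u|\quad\text{and}\quad|D(uv)-D(u)-D(v)|\le K\qquad\text{if $uv$ is geodesic.}
\end{equation}
Passing to powers, and enlarging $K$ if necessary, we get
\begin{equation}\label{E:tau}
|\tau(w)-D(w)|\le K\quad\text{and}\quad\tau(w)\ge n/K\qquad\text{for }w\in\cC_n.
\end{equation}

\subsection*{Almost additive sequences of laws}

For square integrable real random variables $X$ and $Y$, let $W(X,Y)$ be the infimum of $\Vert X-Y\Vert_2$ over all couplings of their laws. This is the Wasserstein metric on laws, and convergence for $W$ is equivalent to convergence in distribution together with convergence of second moments \cite[Section 8]{BF}. Expanding the square gives
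$$W(X,Y)^2=(\E X-\E Y)^2+W(X-\E X,\,Y-\E Y)^2.$$
Write $X\oplus Y$ for the sum of independent copies of $X$ and $Y$. For centered variables, taking the product of two couplings gives
\begin{equation}\label{E:W}
W(X\oplus Y,\,X'\oplus Y')^2\le W(X,X')^2+W(Y,Y')^2.
\end{equation}
Throughout, $Z$ is a standard Gaussian variable.

\begin{lemma}\label{L:clt}
Let $(X_n)_{n\ge1}$ be square integrable, with $W(X_{m+n},X_m\oplus X_n)\le C$ for all $m,n$. Then $L=\lim\E X_n/n$ exists, and $(X_n-nL)/\sqrt n\to\sigma Z$ in distribution for some $\sigma\ge0$. If $\sigma=0$, then $\Var X_n$ is bounded.
\end{lemma}

\begin{proof}
The sequence $\E X_n+C$ is subadditive and $\E X_n-C$ is superadditive, so there is an $L$ with $|\E X_n-nL|\le C$. Put $Y_n=X_n-\E X_n$ and $Y_0=0$. These variables also satisfy the hypothesis. If $r$ is a power of $2$, then for all $n_1,\dots,n_r\ge0$,
$$W(Y_{n_1+\dots+n_r},\ Y_{n_1}\oplus\dots\oplus Y_{n_r})\le3C(\sqrt r-1).$$
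Indeed, this is trivial for $r=1$. For $2r$ terms, splitting into two halves and using \eqref{E:W} gives the bound $C+\sqrt2\cdot3C(\sqrt r-1)\le3C(\sqrt{2r}-1)$. Padding with zeros, we obtain the bound $5C\sqrt r$ for every $r$.

Fix $k$, set $\sigma_k=\sqrt{\Var X_k/k}$, and write $n=k+\dots+k+j$ with $0\le j<k$. By the i.i.d.\ central limit theorem, $(Y_k\oplus\dots\oplus Y_k\oplus Y_j)/\sqrt n$ converges to $\sigma_kZ$ for $W$. Therefore
$$\limsup_{n\to\infty}W(Y_n/\sqrt n,\ \sigma_kZ)\le5C/\sqrt k.$$
Since $W(\sigma_kZ,\sigma_{k'}Z)=|\sigma_k-\sigma_{k'}|$, the triangle inequality shows that $(\sigma_k)$ is Cauchy, and that its limit $\sigma$ satisfies $|\sigma_k-\sigma|\le5C/\sqrt k$. Letting $k\to\infty$ gives $W(Y_n/\sqrt n,\sigma Z)\to0$. If $\sigma=0$, then $\Var X_k=k\sigma_k^2\le25C^2$.
\end{proof}

\section{Cutting and gluing normal words}

The next proposition contains all the combinatorial group theory that we need. Given letters $p$ and $q$, a \emph{block} is a normal word that begins with $q$ and ends with $p$.

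\begin{proposition}\label{P:blocks}
There are letters $p,q\in A$ and an integer $\ell\ge1$ such that:
\begin{enumerate}
\item a concatenation of blocks is a block; in particular, blocks are cyclically normal;
\item every nonempty normal word $u$ extends to a block $cuc'$ with $|c|=|c'|=\ell$;
\item if $\gamma\in\cF_n$ is represented by a word of length $n$ containing the subword $pq$, then it is represented by a word in $\cC_n$;
\item if $w\in\cC_n$ contains $pq$, then every word in $\cC_n$ conjugate to $w$ is a rotation of $w$.
\end{enumerate}
\end{proposition}

In a free group, normal means reduced and cyclically normal means cyclically reduced, so the proposition holds with any $p=q$ and $\ell=2$. For the rest of this section, let $\Sigma$ be closed.

\subsection*{The regular tiling}

The Cayley graph of $(G,S)$ is dual to the tiling of the hyperbolic plane by regular $4g$-gons, with $4g$ of them at each vertex. (This plane is auxiliary, and is unrelated to the metric on $\Sigma$.) We identify elements of $G$ with tiles, and call the identity tile $P$. Since $4g$ is even, the edges of the tiling join up into complete lines, called \emph{walls}. Each step of a path in the Cayley graph crosses one wall. A segment joining generic points of two tiles yields a path that crosses only the walls separating them, once each. Hence a geodesic in the Cayley graph never crosses a wall twice.

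The letters $s\in A$ correspond to the sides $P\cap sP$ of $P$. Let $\rho(s,t)\in\{0,\dots,2g\}$ be their distance in the cyclic order of the sides. Let $H_s$ be the closed half-plane that contains $sP$ and is bounded by the wall through the side $s$. Every tile other than $P$ lies in some $H_s$. A geodesic word beginning with $s$ lies in $H_s$, and the one-letter word $s$ lies in no other $H_t$. Moreover,
\begin{equation}\label{E:disjoint}
H_s\cap H_t=\emptyset\qquad\text{if }\rho(s,t)\ge2.
\end{equation}
To see this, put $\alpha=\pi/(4g)$. The inradius $r$ of $P$ satisfies $\cosh r=\cot\alpha$. Seen from the center of $P$, each $H_s$ lies in a sector whose half-angle is the angle of parallelism $\theta$, given by $\sin\theta=1/\cosh r=\tan\alpha<\sin2\alpha$. So $\theta<2\alpha$, while the axes of the sectors for $s$ and $t$ are at least $4\alpha$ apart.

\begin{lemma}\label{L:cut}
Let $x$ be a tile in $H_s$. Let $y$ be either a tile in $H_t$ with $\rho(s,t)\ge4$, or a letter $t$ with $\rho(s,t)\ge3$. Then every geodesic from $x$ to $y$ in the Cayley graph passes through $1$.
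\end{lemma}

\begin{proof}
Number the sides cyclically by $\Z/4g\Z$, with $s=0$. By \eqref{E:disjoint}, the tile $y$ lies in none of $H_{-2},\dots,H_2$, and $x$ lies in neither of $H_{\pm2}$. As no wall is crossed twice, no tile of the geodesic lies in $H_{\pm2}$. Consider its first tile that lies in none of $H_{-1},H_0,H_1$. This tile touches its predecessor, which lies in one of these three. By \eqref{E:disjoint}, it therefore lies in none of $H_3,\dots,H_{4g-3}$ either, so it is $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:blocks}]
Let $u$ be a geodesic word ending with $s$, and $v$ a geodesic word beginning with $t$. Suppose that $\rho(s^{-1},t)\ge4$, or that $\rho(s^{-1},t)\ge3$ and one of $u,v$ is a single letter. By Lemma~\ref{L:cut}, all geodesics between $u^{-1}$ and $v$ pass through $1$. So the geodesic words for $uv$ are exactly the concatenations of one for $u$ with one for $v$. In particular,
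\begin{equation}\label{E:glue}
uv\text{ is geodesic}\qquad\text{and}\qquad\nf(uv)=\nf(u)\nf(v).
\end{equation}
Let $s^*$ be the letter opposite to $s^{-1}$, so that $\rho(s^{-1},s^*)=2g\ge4$. Choose any $p$, and set $q=p^*$ and $\ell=4g$. Item (1) is immediate from \eqref{E:glue}.

For (2), say that $t$ \emph{follows} $s$ if $\rho(s^{-1},t)\ge3$. The map $s\mapsto s^*$ is a permutation, and $s^*$ and both its neighbors follow $s$. So a nonempty proper subset of $A$ has more followers than elements, and $A$ is its own set of followers. Hence any letter can be reached from any letter in exactly $\ell$ steps. Take such chains from $q$ to the first letter of $u$, and from the last letter of $u$ to $p$. Attach their letters to $u$ one at a time; by \eqref{E:glue} the word stays normal.

For (3), rotate the given word to a word $w$ that begins with $q$ and ends with $p$. It is geodesic, because $\Vert\gamma\Vert=n$. By \eqref{E:glue} and induction, $w^k$ is geodesic and $\nf(w^k)=\nf(w)^k$. Thus $\nf(w)\in\cC_n$.

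For (4), rotate $w$ to be a block, and suppose that $w=hvh^{-1}$ with $v\in\cC_n$. The walls $w^k\partial H_q$, $k\in\Z$, are distinct, since the geodesic through $1$ labeled $\cdots ww\cdots$ crosses them at different steps. The same holds for the walls $w^k\partial H_{p^{-1}}$. Only finitely many walls separate $1$ from $h$. So for large $k$, the tile $w^kh$ lies with $w^k$ in $H_q$, and $w^{-k}h$ lies with $w^{-k}$ in $H_{p^{-1}}$. The geodesic labeled $\cdots vv\cdots$ through the tiles $hv^k=w^kh$ therefore passes through $1$, by Lemma~\ref{L:cut}. Multiplication by $w$ shifts this geodesic by $n$ steps, so the $n$ letters read from $1$ represent the element $w$. They form a rotation of $v$, which is normal and hence equals the word $w$.
\end{proof}

\section{The central limit theorem for cyclically normal words}

Let $X_n=\tau(w)$, where $w$ is uniform in $\cC_n$. We show that Lemma~\ref{L:clt} applies to $(X_n)$ and gives $\sigma>0$. The first step is to see that places to cut are plentiful. A \emph{window} is a set of consecutive positions in a word.

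\begin{lemma}\label{L:window}
Let $x$ be a block or the empty word, and let $w$ be uniform in $\cC_n$. Fix a window of length $k=2\ell+|x|<n$. Conditionally on all letters of $w$ outside the window, the probability that the window has $pxq$ at its center is at least $(\#A)^{-k}$.
\end{lemma}

\begin{proof}
The letters outside the window, read cyclically, form a normal word $u$. Extend it to a block $cuc'$. Then $cuc'x$ is a block, so all its rotations lie in $\cC_n$. Thus $c'xc$ is one of the possible fillings of the window. These are equally likely, and there are at most $(\#A)^k$ of them.
\end{proof}

By successive conditioning, the probability that $j$ disjoint windows all fail to have $pxq$ at the center is at most $(1-(\#A)^{-k})^j$.

\subsection*{Almost additivity}

The following is the main step of the proof.

\begin{proposition}\label{P:swap}
There is a constant $C$ such that $W(X_{m+n},X_m\oplus X_n)\le C$ for all $m,n\ge1$.
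\end{proposition}

\begin{proof}
Take $w\in\cC_{m+n}$, $u\in\cC_m$ and $v\in\cC_n$ uniform and independent, and write $uv$ beneath $w$. Call $i<m$ a \emph{cut} if both $w$ and $u$ read $pq$ in positions $i,i+1$. If there are at least two cuts, let $i$ be the first and $j$ the last. Let $u'$ be the subword of $u$ in positions $i+1,\dots,j$, and exchange it with the subword of $w$ above it. If there are fewer than two cuts, do nothing and let $u'$ be empty.

The exchanged subwords are blocks. So are their complements in $w$ and in $u$, read cyclically from position $j+1$. By Proposition~\ref{P:blocks}(1), the two new words are cyclically normal. They have the same cuts as before, so the exchange is an involution of $\cC_{m+n}\times\cC_m$. Next do the same with $v$ and the last $n$ letters of the top word, exchanging a subword $v'$ of $v$. Both steps are bijections of $\cC_{m+n}\times\cC_m\times\cC_n$, so the final top word $\widetilde w$ is uniform in $\cC_{m+n}$.

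Put $R=m-|u'|$ and $R'=n-|v'|$. Then $\widetilde w=y_0u'y_1v'y_2$ with $|y_0y_1y_2|=R+R'$. Applying \eqref{E:add} and \eqref{E:tau} to $\widetilde w$ and to the original words $u$ and $v$, we find
$$|\tau(\widetilde w)-\tau(u)-\tau(v)|\le11K+2K(R+R').$$
It remains to bound $R$ and $R'$ in $L^2$. If $R\ge2k$, then $m\ge2k$, and there is no cut within the first $k$ positions of $u$, or none within the last $k$. Each of these ranges contains $\lfloor k/(2\ell)\rfloor$ disjoint windows of length $2\ell$. Apply Lemma~\ref{L:window}, with $x$ empty, to the independent words $w$ and $u$. Given all letters outside it, each window has a cut at its center with probability at least $(\#A)^{-4\ell}$. Hence
$$\mathbb P(R\ge2k)\le2\big(1-(\#A)^{-4\ell}\big)^{\lfloor k/(2\ell)\rfloor},$$
and the same holds for $R'$. So $\Vert R\Vert_2$ and $\Vert R'\Vert_2$ are bounded independently of $m$ and $n$.
\end{proof}

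\subsection*{The variance}

Here we exchange two fixed blocks inside a single word.

\begin{proposition}\label{P:var}
The sequence $\Var X_n$ is unbounded.
\end{proposition}

\begin{proof}
Suppose that $\Var X_n\le V^2$ for all $n$, and let $x\ne y$ be blocks of equal length. Fix $\lfloor n/(2\ell+|x|)\rfloor$ disjoint windows of length $2\ell+|x|$. Given $w\in\cC_n$, find the first window with $pxq$ or $pyq$ at its center, and replace that $x$ by $y$, or that $y$ by $x$. If there is no such window, do nothing. The rest of $w$, read cyclically, is a block, so this defines an involution $w\mapsto\widetilde w$ of $\cC_n$. For uniform $w$, it follows that $\Vert\tau(w)-\tau(\widetilde w)\Vert_2\le2V$. By Lemma~\ref{L:window}, a replacement occurs with probability tending to $1$. When it does, \eqref{E:add} and \eqref{E:tau} give $|\tau(w)-\tau(\widetilde w)|\ge|D(x)-D(y)|-4K$. Therefore
\begin{equation}\label{E:rigid}
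|D(x)-D(y)|\le2V+4K\qquad\text{for all blocks $x,y$ of equal length.}
\end{equation}
Applying this to $x^k$ and $y^k$ as $k\to\infty$, we see that blocks of equal length have equal $\tau$.

Now fix two distinct blocks $x,y$ of equal length, for instance by extending two different letters. Choose coordinates and lifts to $\mathrm{SL}_2(\R)$ so that $x=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$, and write $y=(y_{ij})$. Since $\tau(x^ky)=\tau(x^{k+1})$ and $|\tr h|=2\cosh(\tau(h)/2)$,
$$(y_{11}\lambda^k+y_{22}\lambda^{-k})^2=(\lambda^{k+1}+\lambda^{-k-1})^2\qquad\text{for all }k\ge0.$$
This is an identity of Laurent polynomials in $\lambda^k$. The constant terms give $y_{11}y_{22}=1$, and so $y_{12}y_{21}=0$. Then $x^kyx^{-k}$ converges as $k\to+\infty$ or as $k\to-\infty$. As $G$ is discrete, this sequence is eventually constant, so $x$ and $y$ commute. But $xy$ and $yx$ are distinct normal words, a contradiction.
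\end{proof}

\section{From words to conjugacy classes}

It remains to compare the uniform measures on $\cC_n$ and on $\cF_n$.

\begin{lemma}\label{L:classes}
For $w$ uniform in $\cC_n$, the total variation distance between the law of $[w]$ and $\mu_n$ tends to $0$.
\end{lemma}

\begin{proof}
Let $\cE_n$ be the set of normal words of length $n$ that do not contain $pq$ or are powers of a shorter word. We first show that $\#\cE_n/\#\cC_n$ decays exponentially.

Given a normal word of length $n$ without $pq$, delete its last $2\ell$ letters and extend the rest to a block of length $n$. This map is at most $(\#A)^{2\ell}$-to-one. Its image consists of words with no $pq$ in the middle $n-2\ell$ positions, and by Lemma~\ref{L:window} these form an exponentially small fraction of $\cC_n$.

Next let $m=\lfloor n/2\rfloor$, and let $N$ be the number of normal words of length $m$. A proper power is determined by its period and its first $m$ letters, so $\cE_n$ contains at most $nN$ of them. On the other hand, we may extend any normal words of lengths $m$ and $n-m-4\ell$ to blocks and concatenate them. By \eqref{E:growth}, this gives $\#\cC_n\ge2^{n-m-4\ell}N$, and the decay follows.

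Call a class in $\cF_n$ \emph{bad} if it is represented in $\cE_n$, and \emph{good} otherwise. A good class is represented by a normal word of length $n$, and every such word contains $pq$ and has $n$ distinct rotations. By Proposition~\ref{P:blocks}(3) and (4), the class has exactly $n$ representatives in $\cC_n$. There are at most $\#\cE_n$ bad classes. By (4), each has at most $n$ representatives in $\cC_n\setminus\cE_n$, so at most $(n+1)\#\cE_n=o(\#\cC_n)$ words of $\cC_n$ represent bad classes. Thus there are $(1-o(1))\#\cC_n/n$ good classes and $o(\#\cC_n/n)$ bad ones. Both measures therefore give mass $1-o(1)$ to the set of good classes, and both are uniform on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:swap} and Lemma~\ref{L:clt}, $(X_n-nL)/\sqrt n$ converges in distribution to $\sigma Z$. We have $L\ge1/K$ by \eqref{E:tau}, and $\sigma>0$ by Proposition~\ref{P:var}. Lemma~\ref{L:classes} transfers the limit to $\mu_n$.
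\end{proof}

\section{Generalizations}

Except in the last paragraph of the proof of Proposition~\ref{P:var}, the metric on $\Sigma$ entered only through \eqref{E:add} and \eqref{E:tau}. These estimates need only coarse negative curvature, so we also obtain the following. The criterion for $\sigma=0$ is the one found for spheres in \cite{GTT2}.

\begin{theorem}
Let $G$ and $S$ be as above. Suppose that $G$ acts by isometries on a geodesic Gromov hyperbolic space, that the orbit map $h\mapsto hz$ is a quasi-isometric embedding, and let $\tau$ be the stable translation length. Then there are $L>0$ and $\sigma\ge0$ such that, under $\mu_n$, $(\tau(\gamma)-nL)/\sqrt n$ converges in distribution to $\sigma Z$. Moreover, $\sigma=0$ if and only if $d(z,hz)-L|\nf(h)|$ is bounded on $G$.
\end{theorem}

\begin{proof}
Only the last assertion needs comment. If the difference is bounded, then so is $X_n-nL$, and $\sigma=0$. Conversely, if $\sigma=0$, then $\Var X_n$ is bounded and \eqref{E:rigid} holds. By Proposition~\ref{P:blocks}(2) and \eqref{E:add}, the values of $D$ on normal words of length $n$ then lie in an interval of uniformly bounded length. By \eqref{E:tau}, this interval is within $K$ of $\E X_n=nL+O(1)$.
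\end{proof}

\end{document}
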